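\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}

\title[Codegrees with multiplicity determine a simple group]
{A short proof that codegrees with multiplicity\\ determine a finite simple group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hung and Moret\'o proved that the multiset of character codegrees
distinguishes a finite simple group from all other finite groups. We
give a short proof, in which a single inequality detects simplicity
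and recovers the order of the group. Apart from the Artin--Tits
theorem on simple groups of equal order, it uses only basic character
theory and linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

The degrees of the irreducible characters, listed with multiplicity,
single out each quasisimple group among the finite groups
\cite{BNOT15}. The same question can be asked about codegrees.
Following G. Qian, Y. Wang and H. Wei \cite{QWW07}, the
\emph{codegree} of an irreducible character $\chi$ of a finite group
$G$ is the integer
\[
\cod(\chi):=|G:\ker(\chi)|/\chi(1).
\]
The codegree isomorphism conjecture predicts that a nonabelian simple
group can be recognized from the mere set of its codegrees. It has
been confirmed for many families, see \cite{HM24,Ton24}.

Here we keep the multiplicities. The multiset $C(G)$ of the codegrees
of all irreducible characters of $G$ is the \emph{group
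pseudo-algebra} of A. Moret\'o \cite{Mor23}. In general it does not
even determine $|G|$, as M.\,L. Lewis and Q. Yan showed \cite{LY24}.
For simple groups, however, N.\,N. Hung and Moret\'o obtained the
following \cite[Thms. A and 4.3]{HM23}, where $\subseteq$ denotes
inclusion of multisets.

\begin{mainthm}[Hung--Moret\'o]\label{thm:A}
A finite group $G$ is isomorphic to a given finite simple group $S$
precisely when $C(G)=C(S)$. Moreover, if $G\neq1$, then
$C(G)\subseteq C(S)$ already implies $G\cong S$.
\end{mainthm}

Their proof, the only one that we know of, has three stages. A
structure theorem for groups with a character of prime codegree shows
that $G$ is perfect if $S$ is nonabelian. Two computations with sums
of squares then show that a simple quotient of $G$ has order $|S|$.
Finally, for each pair of simple groups of equal order, as listed by
Artin and Tits, neither set of character degrees is contained in the
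other. This last stage uses Lusztig's Jordan decomposition of
characters, the classifications of characters of small degree in
\cite{TZ96,Ng10}, and the Atlas.

We replace the first two stages by one statement about an arbitrary
finite group, whose proof takes a few lines. Put
\[
\ell(G):=\lcm\{\cod(\chi):\chi\in\Irr(G)\},\qquad
\sigma(G):=\sum_{\mathbf{1}_G\neq\chi\in\Irr(G)}\frac{1}{\cod(\chi)^2}.
\]

\begin{mainthm}\label{thm:B}
Every finite group $G\neq1$ satisfies
\[
\sigma(G)\geq\frac{\ell(G)-1}{\ell(G)^2}.
\]
Equality holds if and only if $G$ is simple, and in that case
$\ell(G)=|G|$.
\end{mainthm}

Theorem \ref{thm:B} also removes most of the third stage. It turns
the inclusion $C(G)\subseteq C(S)$ into an equality before any group
has been identified. To separate two simple groups of equal order, it
is then enough to see that their smallest nontrivial character
degrees differ. Crude estimates suffice, and we prove them from
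scratch. No Deligne--Lusztig theory, classification of characters or
character table is needed. As in \cite{HM23}, the classification of
finite simple groups enters through the Artin--Tits theorem, which is
the only result beyond textbook material that we quote.

\begin{remark}
The sum of inverse squares of codegrees, together with the
coprimality and monotonicity arguments that we apply to it, comes
from the proofs of \cite[Thms. 3.1 and 4.3]{HM23}. That the codegrees
of a simple group determine its order is also observed in
\cite{HM23}. What we add is the comparison of $\sigma(G)$ with
$\ell(G)$ for an arbitrary group, and the use of the case of
equality. Comparing a small symplectic degree with the smallest
orthogonal one is the idea of \cite[Thm. 4.1]{HM23}. The methods by
which we do so are classical, and are credited in Section
\ref{sec:degree}.
\end{remark}

\begin{remark}
A separate theorem of \cite{HM23} says that two simple groups are
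isomorphic whenever the codegree \emph{set} of one is contained in
that of the other. That result is neither used nor reproved here.
\end{remark}

Section \ref{sec:criterion} contains the proof of Theorem
\ref{thm:B}. The degree estimates occupy Section \ref{sec:degree},
and Theorem \ref{thm:A} is deduced in Section \ref{sec:main}.


\section{A simplicity criterion: Theorem \ref{thm:B}}\label{sec:criterion}

All groups are finite, groups of prime order count as simple, and our
notation for characters is that of \cite{Isa76}. Since
$\chi(1)^2\leq|G:\ker(\chi)|$ for $\chi\in\Irr(G)$, only the
principal character has codegree $1$. Thus $\sigma(G)$, like
$\ell(G)$, can be read off from $C(G)$. We write
\[
h(t):=(t-1)/t^2,
\]
a strictly decreasing function of $t\geq2$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $N$ be a maximal normal subgroup of $G$, and put $s:=|G:N|$ and
$\ell:=\ell(G)$. Whether or not the simple group $G/N$ is abelian,
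each of its nonprincipal irreducible characters $\chi$ has kernel
exactly $N$ in $G$, and so has codegree $s/\chi(1)$. These characters
therefore contribute
\[
\sum_{\mathbf{1}\neq\chi\in\Irr(G/N)}\frac{1}{\cod(\chi)^2}
=\sum_{\mathbf{1}\neq\chi\in\Irr(G/N)}\frac{\chi(1)^2}{s^2}
=\frac{s-1}{s^2}
\]
to $\sigma(G)$. Multiplication by $\ell^2$ makes every term on the
left an integer. Hence $s^2$ divides $\ell^2(s-1)$, so $s$ divides
$\ell$, and
\[
\sigma(G)\geq h(s)\geq h(\ell).
\]

If $\sigma(G)=h(\ell)$, then $\sigma(G)$ has no further terms. Thus
$N$ lies in the kernel of every irreducible character of $G$, so
$N=1$ and $G$ is simple. Conversely, if $G$ is simple, then $s=|G|$
and $\sigma(G)=h(s)$. Every codegree divides $|G|$, so $\ell$ divides
$s$, and $\ell=s$.
\end{proof}


\section{The smallest degree of simple groups of equal order}\label{sec:degree}

For a simple group $S$, let $d(S)$ be the smallest degree of a
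nonprincipal irreducible character. We show that $|S|$ and $d(S)$
together determine $S$. Our starting point is the simple order
theorem, see \cite{Art55} and \cite[Thm. 5.1]{KLST90}.

\begin{thm}[Artin--Tits]\label{thm:AT}
The only pairs of nonisomorphic finite simple groups of equal order
are $\{PSL_4(2),PSL_3(4)\}$ and $\{PSp_{2n}(q),\Omega_{2n+1}(q)\}$
with $n\geq3$ and $q$ odd.
\end{thm}

Below, $\psi$ denotes a nontrivial additive character of the finite
field at hand, and $a\cdot b$ is the standard dot product.

\subsection{Lower bounds: counting conjugate characters}

We use the method of V. Landazuri and G.\,M. Seitz \cite{LS74}, in a
rough form. Let $A$ be an abelian subgroup of a simple group $S$, and
let $1\neq z\in A$. A nonprincipal $\chi\in\Irr(S)$ is faithful, so
$\chi_A$ has a linear constituent $\lambda$ with $\lambda(z)\neq1$.
All the $\mathbf{N}_S(A)$-conjugates of $\lambda$ are constituents of
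$\chi_A$ too, so their number is a lower bound for $\chi(1)$.

\begin{lem}\label{lem:linear}
We have $d(PSL_4(2))\leq14<d(PSL_3(4))$.
\end{lem}

\begin{proof}
The group $PSL_4(2)=GL_4(2)$ is transitive on the $15$ nonzero
vectors of $\F_2^4$, and the permutation character gives the first
inequality.

The matrices
$\left(\begin{smallmatrix}g&v\\0&1\end{smallmatrix}\right)$ with
$g\in SL_2(4)$ and $v\in\F_4^2$ form a subgroup $A\rtimes SL_2(4)$ of
$SL_3(4)$, where $A=\F_4^2$. It contains no nontrivial scalar matrix,
so it embeds in $PSL_3(4)$. The $15$ nonprincipal characters of $A$
are the maps $v\mapsto\psi(w\cdot v)$ with $w\neq0$, and $SL_2(4)$
permutes them transitively. Hence $d(PSL_3(4))\geq15$.
\end{proof}

\begin{lem}\label{lem:orthogonal}
If $q$ is odd and $n\geq3$, then $d(\Omega_{2n+1}(q))\geq q^{2n-3}$.
\end{lem}

\begin{proof}
Let $V$ be the natural module of $S:=\Omega_{2n+1}(q)$, with its
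nondegenerate symmetric form $(\,,\,)$. For an isotropic vector $e$
and $u\in e^\perp$, consider the Eichler transformation
\[
E_{e,u}:v\longmapsto v+(v,e)u-(v,u)e-\tfrac12(u,u)(v,e)e.
\]
Expanding, and using $(e,e)=(e,u)=0$, one finds that
$E_{e,u}\in O(V)$ and
\[
E_{e,u}E_{e,u'}=E_{e,u+u'},\qquad
gE_{e,u}g^{-1}=E_{ge,gu}\quad(g\in O(V)).
\]
In particular $E_{e,u}$ has odd order. It therefore lies in $S$,
which is normal of index $4$ in $O(V)$.

Choose $e,f$ spanning a totally isotropic plane $P$, and write
$P^\perp=P\oplus U$. Then $U$ is nondegenerate of dimension $2n-3$.
The subgroup $A:=\{E_{e,u}:u\in e^\perp\}$ is abelian and contains
$z:=E_{e,f}\neq1$. Let $\lambda\in\Irr(A)$ with $\lambda(z)\neq1$, so
that $\nu(c):=\lambda(E_{e,cf})$ is a nontrivial additive character
of $\F_q$.

For $w\in U$, the element $E_{f,w}$ fixes $e$, and hence normalizes
$A$. It sends each $u\in U$ to $u-(u,w)f$, so
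\[
\lambda\bigl(E_{f,w}E_{e,u}E_{f,w}^{-1}\bigr)
=\lambda(E_{e,u})\,\nu\bigl(-(u,w)\bigr)\qquad(u\in U).
\]
Since $U$ is nondegenerate and $\nu$ is nontrivial, distinct vectors
$w$ give distinct functions of $u$. Thus $\lambda$ has at least
$|U|=q^{2n-3}$ conjugates.
\end{proof}

\subsection{An upper bound: the Weil representation}

The next lemma is a standard property of the Weil representation
\cite{How73,Ger77}, and we include a proof only to keep the paper
self-contained. The normalization by determinants is also a known
device, compare \cite{CMS00}.

\begin{lem}\label{lem:symplectic}
If $q$ is odd and $n\geq3$, then $d(PSp_{2n}(q))\leq(q^n+1)/2$.
\end{lem}

\begin{proof}
Equip $V:=\F_q^n\times\F_q^n$ with the symplectic form
$\langle(a,b),(a',b')\rangle:=a\cdot b'-a'\cdot b$. Let $W$ be the
space of functions $\F_q^n\to\mathbb{C}$, and for $v=(a,b)\in V$
define $T_v\in\End(W)$ by
\[
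(T_v\varphi)(y):=\psi\bigl(b\cdot(2y+a)\bigr)\,\varphi(y+a).
\]
Then $T_vT_w=\psi(\langle v,w\rangle)T_{v+w}$, $T_0=1$, and
$\tr(T_v)=0$ for $v\neq0$. Hence $\tr(T_vT_{-w})=q^n\delta_{v,w}$,
and the $q^{2n}$ operators $T_v$ form a basis of $\End(W)$. For
$g\in Sp(V)$, the map $T_v\mapsto T_{gv}$ is thus an automorphism of
this matrix algebra, and so is inner. That is, there is
$R_g\in GL(W)$, unique up to a scalar, with
\[
R_gT_vR_g^{-1}=T_{gv}\qquad(v\in V).
\]

Every $R_g$ commutes with $J:=q^{-n}\sum_vT_v$, and summing first
over $b$ gives $(J\varphi)(y)=\varphi(-y)$. So $R_g$ preserves the
spaces $W^+$ and $W^-$ of even and odd functions. Their dimensions
$(q^n\pm1)/2$ differ by one, so there is exactly one way to scale
$R_g$ such that
\[
\det(R_g|_{W^+})=\det(R_g|_{W^-}).
\]
This condition is preserved by products, so with this scaling
$g\mapsto R_g$ is a representation of $Sp(V)$.

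An operator $\sum_vc_vT_v$ commutes with all $R_g$ exactly when $c_v$
is constant on the two orbits $\{0\}$ and $V\setminus\{0\}$ of
$Sp(V)$. The commuting algebra thus has dimension $2$, which forces
$W^+$ and $W^-$ to be irreducible. Finally, $JT_vJ^{-1}=T_{-v}$ and
$J^2=R_{-1}^2=1$, whence $R_{-1}=\pm J$. The center of $Sp(V)$
therefore acts trivially on one of $W^\pm$. That space affords an
irreducible character of $PSp_{2n}(q)$ of degree $(q^n\pm1)/2>1$.
\end{proof}

\begin{prop}\label{prop:separate}
Simple groups $S$ and $H$ with $|S|=|H|$ and $d(S)=d(H)$ are
isomorphic.
\end{prop}

\begin{proof}
Lemma \ref{lem:linear} excludes the first pair in Theorem
\ref{thm:AT}. For the other pairs, Lemmas \ref{lem:orthogonal} and
\ref{lem:symplectic} give
\[
d(PSp_{2n}(q))<q^n\leq q^{2n-3}\leq d(\Omega_{2n+1}(q)).\qedhere
\]
\end{proof}


\section{Recognition of simple groups: Theorem \ref{thm:A}}\label{sec:main}

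\begin{proof}[Proof of Theorem \ref{thm:A}]
Isomorphic groups have the same pseudo-algebra, and $C(G)=C(S)$
forces $G\neq1$. So it suffices to prove the second assertion.

Let $G\neq1$ and $C(G)\subseteq C(S)$. Then
$2\leq\ell(G)\leq\ell(S)$, and Theorem \ref{thm:B}, applied to $G$
and to $S$, yields
\begin{equation}\label{eq:chain}
\sigma(S)\geq\sigma(G)\geq h(\ell(G))\geq h(\ell(S))=\sigma(S).
\end{equation}
All three inequalities are therefore equalities. The first gives
$C(G)=C(S)$, because the terms of $\sigma(S)$ are positive. The
second says that $G$ is simple. The third then gives
$|G|=\ell(G)=\ell(S)=|S|$. The largest members of $C(G)$ and $C(S)$
are $|G|/d(G)$ and $|S|/d(S)$, so $d(G)=d(S)$. By Proposition
\ref{prop:separate}, $G\cong S$.
\end{proof}

We close with two observations. The proof shows that three numbers
suffice to recognize a simple group $S$ among all finite groups:
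$\ell(S)$, $\sigma(S)$ and the largest codegree. Indeed,
\eqref{eq:chain} shows that any $G\neq1$ with $\ell(G)\leq\ell(S)$
and $\sigma(G)\leq\sigma(S)$ is simple of order $|S|$, and the
largest codegree of $G$ then determines $d(G)$.

On the other hand, the extension to almost simple groups suggested at
the end of \cite{HM23} is ruled out by a recent preprint of F. Bian
and Y. Yang \cite[Thm. 1.1]{BY26}. They construct nonisomorphic
almost simple groups with the same multiset of character degrees and
with a common socle of the same prime index $r$. In such a group $G$,
the $r-1$ nonprincipal linear characters have codegree $r$, while
every nonlinear $\chi\in\Irr(G)$ is faithful and has codegree
$|G|/\chi(1)$. These groups therefore have the same pseudo-algebra as
well.


\end{document}
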